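\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Aff}{{\mathbb A}}
\newcommand{\Qbar}{{\overline{\Q}}}
\newcommand{\ab}{^{\text{\rm ab}}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\GalQ}{{\Gal}(\Qbar/\Q)}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\pp}{{\mathfrak p}}
\newcommand{\Pp}{{\mathfrak P}}
\newcommand{\calK}{{\mathcal K}}
\newcommand{\calX}{{\mathcal X}}
\newcommand{\xx}{{\mathbf x}}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}

\theoremstyle{definition}
\newtheorem{conj}{Conjecture}
\newtheorem{question}{Question}

\begin{document}

\title[Galois-Stable Cycles of Polynomials]{Galois-Stable Cycles of Polynomials and \\ Discriminants of Abelian Extensions}
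\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Flynn, Poonen and Schaefer asked whether $z^2$ and $z^2-2$ are the only polynomials $z^2+c$ over $\Q$ with a $\GalQ$-stable cycle of large length.
We show that they are, assuming Vojta's height inequality in a form that is uniform in the degree of the algebraic point.
More generally, under this hypothesis we bound the number of preperiodic points of a polynomial over the maximal abelian extension of a number field, in terms of the field and the degree alone, the power and Chebyshev maps being excepted.
The proof rests on two unconditional theorems.
An abelian periodic point has period at most polynomial in the logarithmic height of the map, and it generates a field whose logarithmic root discriminant is at most linear in that height, whatever the period.
The second bound comes from Lagrange resolvents and Fourier analysis of Boolean functions on the Galois group.
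\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Let $K$ be a number field, and let $f \in K[z]$ have degree $d \ge 2$.
Write $f^j$ for its $j$-th iterate.
A point is {\em preperiodic} if its forward orbit is finite, and {\em periodic} if some iterate fixes it.
The orbit of a point of exact period $N$ is an {\em $N$-cycle}.
If $\Gal(\Qbar/K)$ maps a cycle to itself, then it acts there through powers of $f$, so the cycle lies in the maximal abelian extension $K\ab$.
We call $f$ {\em special} if it is linearly conjugate over $\Qbar$ to $z^d$ or $\pm T_d$, where $T_d(z+z^{-1})=z^d+z^{-d}$.
The polynomial $z^2+c$ is special exactly when $c$ is $0$ or $-2$.

Flynn, Poonen and Schaefer~\cite{FPS} conjectured that a quadratic polynomial over $\Q$ has no rational point of exact period $N \ge 4$.
This is known for $N=4$~\cite{morton}, for $N=5$~\cite{FPS}, and, under the conjecture of Birch and Swinnerton-Dyer, for $N=6$~\cite{stoll}.
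Looper~\cite{looper1,looper2} deduced from a case of Vojta's conjecture that the number of $K$-rational preperiodic points of a polynomial is bounded in terms of $K$ and $d$.
Zhang~\cite{zhang} recently proved such a bound unconditionally for $z^d+c$ with $d \ge 4$.

These results are the analogues of theorems on the modular curves $X_1(N)$.
The analogue of Mazur's isogeny theorem, which concerns $X_0(N)$, was raised as Question~1 of~\cite{FPS}.

\begin{question}
\label{mainquestion}
Is there a bound on the length of a $\GalQ$-stable cycle of $z^2+c$ that holds for all $c \in \Q \setminus \{0,-2\}$?
\end{question}

The two exceptions are needed because of the cycles made from roots of unity.
For each fixed $c$ a bound exists, since Dvornicich and Zannier~\cite{DZ} proved that a non-special polynomial has finitely many cyclotomic preperiodic points.
Ferraguti and Pagano~\cite{FP} have extended this finiteness to $K\ab$; see also~\cite{JSX}.
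These theorems are not uniform in $f$.
The uniform theorems of the previous paragraph do not apply either, because the field generated by the cycle varies with $c$ and can have degree $N$.

We answer Question~\ref{mainquestion} under the following hypothesis.
For a number field $L$, put $\delta(L)=[L:\Q]^{-1}\log|\operatorname{disc} L|$.

\begin{conj}
\label{vojta}
There is an absolute constant $A_0$ with the following property.
Given a smooth projective variety $X$ over $\Q$, a big divisor $B$ on $X$, and $\epsilon>0$, there are a proper closed subset $Z \subset X$ and a constant $C$ such that
	$$h_{K_X}(P) \le A_0 (\dim X)\, \delta(\Q(P)) + \epsilon\, h_B(P) + C$$
for all $P \in X(\Qbar)$ outside $Z$.
\end{conj}

With $A_0=1$, this is the inequality of Vojta's General Conjecture~\cite[Chapter~5]{vojta} for the empty divisor.
That conjecture is usually stated for points of bounded degree.
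We need it without this restriction, just as Granville and Stark~\cite{GS} needed a uniform $abc$ conjecture.
For the role of the factor $\dim X$ in unbounded degree, see~\cite{ACG} and~\cite{levin}.
Only one explicit consequence, Conjecture~\ref{explicit} in Section~\ref{generalities}, will be used.

\begin{thm}
\label{uniform}
Assume Conjecture~\ref{vojta}, or just Conjecture~\ref{explicit}.
For each number field $K$ and each $d \ge 2$, there is a constant $B(K,d)$ such that every non-special $f \in K[z]$ of degree $d$ has at most $B(K,d)$ preperiodic points in $K\ab$.
In particular, the answer to Question~\ref{mainquestion} is yes.
\end{thm}

We have not been able to remove the hypothesis, and we prove no new case of the conjecture on rational cycles.
The next two theorems, however, are unconditional.
Call $f$ {\em normalized} if
	$$f(z)=z^d+a_{d-2}z^{d-2}+\cdots+a_0.$$
For such an $f$, let $h(f)$ be the absolute logarithmic height of the affine point with coordinates $a_i^{1/(d-i)}$, and put $H(f)=h(f)+2$.

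\begin{thm}
\label{periodbound}
Let $K$ have degree at most $D$, and let $f \in K[z]$ be normalized and non-special, of degree $d$.
If $x \in K\ab$ is periodic, then its period and $[K(x):K]$ are both at most $C(d,D)\, H(f)^{4D+5}$.
\end{thm}

\begin{thm}
\label{discbound}
In the situation of Theorem~\ref{periodbound},
	$$\delta(K(x)) \le C(d,K)\, H(f).$$
\end{thm}

What matters in Theorem~\ref{discbound} is that the constant does not depend on $x$.
Estimating the discriminant of the minimal polynomial of $x$ loses a factor $\log [K(x):K]$, and any unbounded loss would defeat the proof of Theorem~\ref{uniform}.

Section~\ref{heights} fixes notation.
In Section~\ref{period} we prove Theorem~\ref{periodbound} by showing that the graph of a Frobenius element lies on a curve of small degree.
Section~\ref{julia} describes the filled Julia set at a place where the coefficients of $f$ are large.
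Theorem~\ref{discbound} is proved in Section~\ref{discriminant}.
If $K(x)$ had too much ramification, a typical inertia element would hardly move $x$ at these places, and the product formula would fail.
Finally, in Sections~\ref{generalities} and~\ref{applying}, we show that Vojta's inequality forces $\delta(K(x))/H(f)$ to be large when the orbit of $x$ is long and $H(f)$ is large.
The idea of applying Vojta's conjecture to differences of preperiodic points is Looper's.
We apply it on $\overline{M}_{0,n}$, where the gain grows faster than the dimension.

\section{Heights and preperiodic points}
\label{heights}

Until the proof of Theorem~\ref{uniform}, $f \in K[z]$ is normalized of degree $d$, and $[K:\Q] \le D$.
Implied constants depend only on $d$ and $D$ unless we say otherwise.

For a place $v$ of a number field $L$, the absolute value $|\cdot|_v$ extends the usual one on $\Q$.
Every sum over places is understood to carry the weights $[L_v:\Q_v]/[L:\Q]$, so that it is unchanged when $L$ is enlarged.
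Put $\epsilon_v=1$ if $v$ is archimedean and $\epsilon_v=0$ otherwise.
For a prime $\pp$ of $L$, put $\deg \pp = (\log N\pp)/[L:\Q]$.
Let
	$$R_v=\max\bigl(1,\ \max_i |a_i|_v^{1/(d-i)}\bigr), \qquad r_v=\log R_v.$$
Then $h=h(f)=\sum_v r_v$, and we write $H=h+2$.

A finite place is {\em good} if $r_v=0$, and {\em bad} otherwise.
A bad prime $\pp$ of $K$ contributes at least $(\deg \pp)/d$ to $h$, and its residue characteristic is at most $\exp(dDr_\pp)$.
Hence
\begin{equation}
\label{badplaces}
	\sum_{\pp \text{ bad}} \deg \pp \le dh, \qquad\qquad \sum_{r_v \le s} r_v \le s\exp(dDs) \quad (s \ge 0).
\end{equation}

Let $\C_v$ be a completed algebraic closure of $K_v$.
The {\em filled Julia set} $\calK_v \subset \C_v$ is the set of points with bounded orbit.
If $|z|_v>2R_v$, then $|f(z)|_v \ge |z|_v^d/2$, and the orbit of $z$ increases to infinity.
So the points of $\calK_v$ and the roots of the iterates of $f$ have absolute value at most $2R_v$.
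At a finite place, $2R_v$ can be replaced by $R_v$.
In particular, preperiodic points are integral at good places.

For $j \ge 0$ with base $d$ expansion $\sum_i j_i d^i$, put $b_j(z)=\prod_i (f^i(z))^{j_i}$.
This polynomial is monic of degree $j$, and
\begin{equation}
\label{basis}
	\log |b_j(x)|_v \le C(d) \log(j+1)\,(r_v+\epsilon_v) \qquad (x \in \calK_v).
\end{equation}
For a set $P$ of $n$ points, define
	$$W_v(P)=\frac{1}{n^2}\sum_{x,y \in P,\ x \ne y} \log|x-y|_v.$$
The following estimate is due to Benedetto~\cite{benedetto}; see also~\cite{baker}.

\begin{lemma}
\label{energy}
If $P$ consists of $n \ge 2$ preperiodic points, then
	$$\sum_v |W_v(P)| \ll \frac{H \log n}{n}.$$
\end{lemma}

\begin{proof}
The Vandermonde determinant of $P$ equals $\det(b_j(x))_{x \in P,\, j<n}$.
By~(\ref{basis}), $W_v(P) \le C(d) (r_v+\epsilon_v)(\log n)/n$.
This bounds the sum of the positive terms, and $\sum_v W_v(P)=0$ by the product formula.
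\end{proof}

\section{The period of an abelian periodic point}
\label{period}

In this section $f$ is non-special, $x \in K\ab$ is periodic, and $L=K(x)$.
Let $P$ be the set of all conjugates over $K$ of the points in the cycle of $x$, and put $n=\#P$.
It suffices to bound $n$, and we may assume $n \ge 2$.
Both $f$ and $\Gal(L/K)$ permute $P$.
Each point of $P$ generates $L$, so the Galois action is free.

The use of Frobenius congruences in abelian extensions follows Amoroso and Dvornicich~\cite{AD}.
Qualitative results on abelian points that combine equidistribution with rigidity are in~\cite{FP} and~\cite{JSX}.
The rigidity statement we need is the following theorem of Medvedev and Scanlon~\cite[Theorem~6.24]{MS}, whose last sentence goes back to Ritt; see~\cite[Theorem~2.2 and Proposition~2.3]{nguyen}.

\begin{prop}
\label{periodiccurves}
Let $f$ be non-special, and let $F(X,Y)=(f(X),f(Y))$.
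An irreducible curve in $\Aff^2$ over $\Qbar$ that is periodic under $F$ is either a horizontal or vertical line, or is given by $Y=g(X)$ or $X=g(Y)$, where $g$ is a nonconstant polynomial commuting with an iterate of $f$.
If $\deg g \ge 2$, then $g$ and $f$ have a common iterate.
\end{prop}

\begin{lemma}
\label{smallprime}
There is a good prime $\pp \nmid d$ of $K$, unramified in $L$, whose norm $q$ satisfies $q \ll (H \log n)^D$.
\end{lemma}

\begin{proof}
Suppose that a good prime $\pp$ has ramification index $e>1$ in $L$.
Modulo any prime above $\pp$, each point of $P$ is congruent to at least $e-1$ others.
Hence
	$$-\sum_{v \mid \pp} W_v(P) \ge \frac{e-1}{e}\cdot\frac{\deg \pp}{n}.$$
By Lemma~\ref{energy} and~(\ref{badplaces}), the rational primes $p$ that divide $d$ or lie below a bad or ramified prime satisfy $\sum \log p \ll H\log n$.
Chebyshev's estimate gives another prime $p \ll H \log n$, and we take $\pp$ above it.
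\end{proof}

Fix such a $\pp$, let $\sigma \in \Gal(L/K)$ be its Frobenius element, and put
	$$\Sigma=\{(y,\sigma y): y \in P\}.$$
The map $F$ permutes $\Sigma$.
Since $L/K$ is abelian, $\sigma y \equiv y^q$ modulo {\em every} prime above $\pp$.

\begin{lemma}
\label{curve}
The set $\Sigma$ lies on a plane curve of degree at most $E$, for some $E \ll qH\log H$.
\end{lemma}

\begin{proof}
For an integer $T \ge 2$, let $V$ be the span of the monomials $X^iY^j$ with $i+qj<qT$.
Its dimension is $M=qT(T+1)/2$, and the mean of $j$ over these monomials is $(T-1)/3$.
The polynomials $b_i(X)b_j(Y)$ form a second basis of $V$, and the polynomials $X^i(Y-X^q)^j$ form a third.
Each differs from the monomial basis by a unitriangular matrix.

Suppose that no nonzero element of $V$ vanishes on $\Sigma$.
Evaluating the monomials at $M$ suitable points of $\Sigma$ then gives a nonzero determinant $\Delta$.
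The second basis and~(\ref{basis}) show that
	$$\log|\Delta|_v \le C(d) M \log(qT)\,(r_v+\epsilon_v)$$
for all $v$.
The third basis shows that
	$$\sum_{v \mid \pp}\log|\Delta|_v \le -M\,\frac{T-1}{3}\,\deg \pp.$$
By the product formula, $(T-1)\log q \ll H\log(qT)$, so $T \ll H \log T$.
This fails when $T$ is a large enough constant multiple of $H\log H$.
For that $T$ we take $E=qT$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{periodbound}]
We claim that
\begin{equation}
\label{nbound}
	n \ll qE^3H\log n.
\end{equation}
We may assume $n>dE^3$.
Let $Q=0$ be the curve of Lemma~\ref{curve}.
Some irreducible component contains at least $n/E>dE^2$ points of $\Sigma$.
The polynomial $Q \circ F$ vanishes at these points, and hence on the whole component by B\'ezout's theorem.
The image of this component under the finite map $F$ is therefore another component, containing at least as many points of $\Sigma$.
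Continuing, we reach a periodic component containing at least $n/E$ points of $\Sigma$.

Since $\Sigma$ is the graph of a permutation, this component is not horizontal or vertical.
Let $g$ be as in Proposition~\ref{periodiccurves}.
Its degree is at most $E$ and is prime to $q$.
Its leading coefficient is a root of unity, because $f$ is monic.
At a place $w$ of $\Qbar$ above $\pp$, the polynomial $g$ maps $\calK_w$ into itself.
This set is the closed unit disc, so the coefficients of $g$ are $w$-integral.
Thus $X^q-g(X)$ and $X-g(X^q)$ have nonzero reductions modulo $w$, of degree at most $qE$.

It follows that, modulo each prime of $L$ above $\pp$, at least $n/E$ points of $P$ fall into at most $qE$ residue classes.
By the Cauchy--Schwarz inequality there are at least $n^2/(qE^3)-n$ ordered pairs of distinct congruent points.
As $\pp$ is unramified,
	$$-\sum_{v \mid \pp}W_v(P) \ge \Bigl(\frac{1}{qE^3}-\frac1n\Bigr)\deg \pp,$$
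and Lemma~\ref{energy} gives~(\ref{nbound}).
Substituting the bounds for $q$ and $E$ yields
	$$n \ll H^{4D+4}(\log H)^3(\log n)^{4D+1},$$
so $n \ll H^{4D+5}$.
\end{proof}

\section{Facts about the filled Julia set}
\label{julia}

Here we work at a single place, which may be archimedean, and drop it from the notation.
Implied constants depend only on $d$.
They can be chosen independently of the place, since $1/m \le |m|_v \le m$ for every positive integer $m$.

The first lemma will be used for Theorem~\ref{discbound}.

\begin{lemma}
\label{cells}
There are $R_0$, $J$ and $\eta \in (0,1)$, depending only on $d$, with the following property.
If $R \ge R_0$, then $\calK$ has a finite partition into sets of diameter at most $R^{-\eta}$, and for each set $U$ of the partition there is $\phi \in \C_v[z]$ of degree at most $J$ with $|\phi-1_U| \le R^{-\eta}$ on $\calK$.
\end{lemma}

\begin{proof}
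Assume throughout that $R$ is large.
Let $x \in \calK$, and let $w$ be a root of $f$.
Suppose that all roots of $f(z)-w$ lie within distance $s$ of $x$.
Their sum is zero, so $x$ and all these roots are $O(s)$.
Hence $|a_i| \ll s^{d-i}$ for $i \ge 1$, and $|a_0-w| \ll s^d$.
Since $|w| \le 2R$, this gives $s \gg R$.

Therefore at least $d$ of the $d^2$ roots of $f^2$, counted with multiplicity, are at distance $\gg R$ from $x$.
But $|f^2(x)| \le 2R$, so the nearest root is at distance $O(R^{-1/d})$, which is less than $R^{-1/(2d)}$.

Put $\gamma=1/(4d^5)$.
There are fewer than $d^4$ distances between roots of $f^2$.
So there is an $s$ with $R^{-1/(2d)} \le s \le R^{-1/(4d)}$ such that none of them lies in $(s,sR^\gamma]$.
Being within distance $s$ is then an equivalence relation on the roots.
Choose a representative $\beta$ of each class, and let $U_\beta=\{x \in \calK: |x-\beta| \le 2s\}$.
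These sets partition $\calK$, and their diameters are at most $4R^{-1/(4d)}$.

Fix one representative $\beta_0$, and list the others as $\beta_1,\beta_2,\ldots$ in order of nondecreasing distance from $\beta_0$.
With $Q=5/\gamma$, set
	$$\phi(z)=\prod_{j \ge 1}\Bigl(\frac{z-\beta_j}{\beta_0-\beta_j}\Bigr)^{Q^j}.$$
Its degree is bounded in terms of $d$.
On $U_{\beta_0}$ each fraction is $1+O(R^{-\gamma})$, and so is $\phi$.
On $U_{\beta_j}$ with $j \ge 1$, the $j$-th fraction is $O(R^{-\gamma})$, the later ones are $O(1)$, and the earlier ones are $O(R^2)$.
Thus $|\phi| \ll R^{-\gamma Q^j+4Q^{j-1}} \le R^{-1}$ there.
We may take $\eta=\gamma/2$.
\end{proof}

The remaining two lemmas will be used for Theorem~\ref{uniform}.
Let $\ell$ be a positive integer, and put
	$$t=d\ell, \qquad \rho=R^{-t}, \qquad k=d^\ell(t+2).$$
Let $P=\{x,f(x),\ldots,f^{n-1}(x)\}$ be a set of $n$ distinct points of $\calK$, and let $\nu$ be the uniform probability measure on $P$.
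In both lemmas we assume that
\begin{equation}
\label{regular}
	W(P) \ge -2^{-\ell}r,
\end{equation}
that $\ell$ is large in terms of $d$, and that $n$ and $R$ are large in terms of $d$ and $\ell$.
Define $\Phi(z)=\prod_a \max(|z-a|,\rho)$, where $a$ runs over the $d-1$ roots of $f'$, with multiplicity.

\begin{lemma}
\label{expansion}
We have $\int \log \Phi \, d\nu \ge 2r/3$.
\end{lemma}

\begin{proof}
Let $G(z)=\lim_j d^{-j}\log^+|f^j(z)|$.
Then $0 \le G(z) \le \log\max(|z|,R)+O(1)$, and $G(z) \ge \log|z|-O(1)$ when $|z|>2R$.

We first recall why
\begin{equation}
\label{critical}
	\max_a G(a) \ge r-O(1)
\end{equation}
(compare~\cite{ingram}).
Give $a_i$ the weight $d-i$.
The $j$-th elementary symmetric function of the critical values $f(a)$ is a polynomial over $\Q$ in the $a_i$, homogeneous of weight $dj$.
These polynomials vanish simultaneously only when $f=z^d$.
By the Nullstellensatz, some critical value has $|f(a)| \gg R^d$, and~(\ref{critical}) follows from $G(a)=G(f(a))/d$.

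Next we compare $\nu$ with the equilibrium measure $\mu$ of $f$, by the energy method of~\cite{FRL}.
This is a compactly supported probability measure with $\int\log|z-y|\,d\mu(y)=G(z)$.
At a finite place it lives on the Berkovich line, and $|z-y|$ denotes the Hsia kernel; see~\cite[Chapter~10]{BR}.
Put
	$$\kappa(z,y)=\log\max(|z-y|,\rho) \qquad\text{or}\qquad \kappa(z,y)=\tfrac12\log(|z-y|^2+\rho^2),$$
according as the place is finite or archimedean.
The two expressions differ by $O(1)$.
Extend $\kappa$ bilinearly to measures, and write $[a]$ for the unit mass at $a$.

The form $-\kappa$ is positive semidefinite on compactly supported measures of total mass zero.
Indeed, up to constants it is an integral of positive semidefinite kernels.
In the finite case these are the indicators of $|z-y| \le s$, each a sum of terms $1_B(z)1_B(y)$ over disjoint discs $B$.
In the archimedean case they are Gaussians, by the formula $\log b=\int_0^\infty(e^{-u}-e^{-bu})\,du/u$.

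On the disc $|z| \le 3R$, the map $f$ multiplies distances by at most $R^d$.
So if $w$ is within $\rho$ of a point of $P$, then $|f^\ell(w)| \le 3R$, and $G(w) \le 2^{1-\ell}r$.
For $z \in P$, the integral $\int\log\max(|z-y|,\rho)\,d\mu(y)$ is the mean of $G$ on the circle of radius $\rho$ about $z$ in the archimedean case, and the supremum of $G$ on the disc of that radius in the finite case.
Hence $\kappa(\mu,\nu) \le 3\cdot 2^{-\ell}r$.
We also have
	$$\kappa(\mu,\mu) \ge 0, \qquad \kappa(\nu,\nu) \ge W(P)-\frac{tr}{n} \ge -2\cdot 2^{-\ell}r.$$
Therefore $-\kappa(\nu-\mu,\nu-\mu) \le 8\cdot 2^{-\ell}r$.

A critical point $a$ has $|a| \ll R$, so $-\kappa([a]-\nu,[a]-\nu) \le (2t+3)r$.
By the Cauchy--Schwarz inequality,
\begin{align*}
	\kappa(\nu,[a]) &= \kappa(\mu,[a])+\kappa(\nu,\nu)-\kappa(\mu,\nu)+\kappa(\nu-\mu,[a]-\nu) \\
	&\ge G(a)-5\cdot 2^{-\ell}r-\bigl(8(2d\ell+3)2^{-\ell}\bigr)^{1/2}r.
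\end{align*}
For large $\ell$ this is at least $G(a)-r/(4d)$.
Summing over $a$ and using~(\ref{critical}) gives $\int\log\Phi\,d\nu \ge 3r/4-O(1)$.
\end{proof}

For $\xx=(x_1,\ldots,x_k) \in P^k$, define
	$$\lambda(\xx)=-\frac1k\sum_{i=1}^k\log\max\bigl(\rho,\ \min_{j \ne i}|x_i-x_j|\bigr).$$

\begin{lemma}
\label{depth}
The mean of $\lambda$ over $P^k$ is at least $\ell r/4$.
\end{lemma}

\begin{proof}
For $0 \le j \le \ell$, let $s_j(z)$ be the distance from $z$ to the nearest root of $f^j$, and put $S_j=\max(s_j,R^{-dj})$.
On $\calK$ we have $-tr \le \log S_j \le 2r$.
We claim that
\begin{equation}
\label{shrink}
	S_j(z)\Phi(z) \ll S_{j-1}(f(z)) \qquad (z \in \calK,\ 1 \le j \le \ell).
\end{equation}
If $s_j(z)<R^{-dj}$, this follows from $\Phi(z) \ll R^{d-1}$.
Otherwise put $s=s_j(z) \ge \rho$.
For a polynomial $g(w)=\sum_i c_i(w-z)^i$, let $\|g\|=\max_i|c_i|s^i$.
If $g$ is monic of degree at most $d$ with roots $\alpha$, then $\|g\|$ is within a bounded factor of $\prod_\alpha\max(|z-\alpha|,s)$, by Gauss's lemma or Mahler's inequalities.
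Let $\beta$ be a root of $f^{j-1}$ nearest to $f(z)$.
Every root of $f-\beta$ is at distance at least $s$ from $z$, so
	$$s\,\Phi(z) \ll s\,\|f'\| \ll \|f-\beta\| \ll |f(z)-\beta|.$$
This proves~(\ref{shrink}).

Since $P$ is a segment of an orbit, replacing $S_{j-1}$ by $S_{j-1}\circ f$ changes $\int\log S_{j-1}\,d\nu$ by at most $(t+2)r/n$.
By~(\ref{shrink}) and Lemma~\ref{expansion}, the integral $\int\log S_j\,d\nu$ thus drops by at least $r/2$ each time $j$ increases.
Hence
	$$\int\log S_\ell\,d\nu \le 2r-\ell r/2.$$

Given $\xx$, assign to each index $i$ a root of $f^\ell$ nearest to $x_i$.
Among the indices assigned to one root, set aside one for which $s_\ell(x_i)$ is least.
Every other index has $\min_{j \ne i}|x_i-x_j| \le 2s_\ell(x_i)$.
At most $d^\ell$ indices are set aside, so
	$$\lambda(\xx) \ge -\frac1k\sum_{i=1}^k\log\bigl(2S_\ell(x_i)\bigr)-\frac{d^\ell(t+2)r}{k}.$$
The last term equals $r$.
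The mean of $\lambda$ is therefore at least $(\ell/2-4)r \ge \ell r/4$.
\end{proof}

\section{The discriminant of $K(x)$}
\label{discriminant}

Since $H \ge 2$, Theorem~\ref{discbound} follows from Theorem~\ref{periodbound} and the next proposition.

\begin{prop}
\label{disc}
Let $a \ge 1$, and suppose $\delta(K) \le aH$.
If $x \in K\ab$ is preperiodic and $[K(x):K] \le H^a$, then $\delta(K(x)) \le C(d,D,a)H$.
\end{prop}

In this section constants may also depend on $a$.
Put $L=K(x)$, $\Gamma=\Gal(L/K)$ and $m=\#\Gamma$.
Let $S$ be the set of good primes of $K$ that ramify in $L$ and do not divide $m$, and put $\deg S=\sum_{\pp \in S}\deg\pp$.
At a prime $\Pp$ of $L$ with ramification index $e$, the different of $L/K$ has exponent at most $e-1+\ord_\Pp(e)$; see~\cite[III, \S 6]{serre}.
With~(\ref{badplaces}), this gives
\begin{equation}
\label{different}
	\delta(L) \le \delta(K)+2\log m+dh+\deg S.
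\end{equation}
So we must show that $\deg S \ll H$.

Each $\pp \in S$ is tamely ramified, so its inertia group has a generator $\tau_\pp \ne 1$.
For a character $\chi:\Gamma \rightarrow \Qbar^\ast$, let $S_\chi=\{\pp \in S:\chi(\tau_\pp) \ne 1\}$.
Take $J$ and $\eta$ from Lemma~\ref{cells}.
Let $\calX$ be the set of characters for which the Lagrange resolvent
	$$\Theta=\sum_{\sigma \in \Gamma}\chi(\sigma)^{-1}(\sigma x)^j$$
is nonzero for some $0 \le j \le J$.
The next lemma adapts the classical calculation of the valuations of a Gauss sum.

\begin{lemma}
\label{resolvent}
There is a constant $C_1$ such that $\deg S_\chi \le C_1H$ for all $\chi \in \calX$.
\end{lemma}

\begin{proof}
Let $\Theta$ be a nonzero resolvent for $\chi$.
It lies in $L'=L(\mu_m)$, which is abelian over $K$.
At every place, $\log|\Theta|_v \le J(r_v+\epsilon_v)+\epsilon_v\log m$.
So $\Theta$ is integral above $S$, and by the product formula it suffices to prove
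\begin{equation}
\label{gauss}
	\sum_{\Pp \mid \pp}\ord_\Pp(\Theta)\deg\Pp \gg \deg\pp \qquad (\pp \in S_\chi),
\end{equation}
where $\Pp$ runs over primes of $L'$.

The inertia group $I$ of $\pp$ in $L'/K$ fixes $\mu_m$, and so can be identified with $\langle\tau_\pp\rangle$.
Let $e=\#I$, and let $e'>1$ be the order of $\chi$ on $I$.
If $\Pi$ is a uniformizer at $\Pp$, then $\theta(\tau)=\tau(\Pi)/\Pi \bmod \Pp$ is a faithful character of $I$.
From $\tau\Theta=\chi(\tau)\Theta$ we get $\chi \equiv \theta^{\ord_\Pp\Theta}$ on $I$.
Thus $\ord_\Pp(\Theta)/e \equiv b/e' \pmod 1$ for some $b$ prime to $e'$.

If $\gamma \in \Gal(L'/K)$ raises elements of $\mu_m$ to the power $c$, then $I$ acts on $\gamma\Theta$ by $\chi^c$.
Hence $\ord_{\gamma^{-1}\Pp}(\Theta)/e \equiv cb/e' \pmod 1$.
The left side of~(\ref{gauss}) is therefore at least $\deg\pp$ times the mean of the fractional part of $cb/e'$, as $c$ runs over a subgroup of index at most $D$ in $(\Z/e'\Z)^\ast$.

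This mean is at least $1/e'$, which suffices for bounded $e'$.
The number of positive integers up to $e'/(4D)$ that are prime to $e'$ is at most $\varphi(e')/(4D)+2^{\omega(e')}$, where $\omega$ counts distinct prime factors.
For large $e'$ this is at most $\varphi(e')/(2D)$, and then the mean is at least $1/(8D)$.
\end{proof}

The lemma controls one character at a time, and different characters might ramify at different primes.
To rule this out, we use the fact that a Boolean function of small degree has small total influence; compare~\cite{NS}.

\begin{proof}[Proof of Proposition~\ref{disc}]
Regard $\sigma \mapsto (\sigma x)^j$ as a function on $\Gamma$.
For $j \le J$, it is a linear combination of characters in $\calX$.
As $\tau_\pp x \ne x$, the sets $S_\chi$ with $\chi \in \calX$ cover $S$, so $\deg S \le mC_1H$.
We may therefore assume that $H$ is large.
Put
	$$u=\Bigl\lceil\frac{\eta\log H}{4dD}\Bigr\rceil, \qquad M=\Bigl\lceil\frac{12}{\eta}\Bigr\rceil, \qquad \Lambda=2^{M+1}\exp(4adD/\eta).$$
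Note that $M$ and $\Lambda$ are constants.
Suppose, for a contradiction, that $\deg S>\Lambda C_1H$.

Choose $Mu$ primes from $S$ independently, with probabilities proportional to their degrees, and let $\tau_1,\ldots,\tau_{Mu}$ be the corresponding elements $\tau_\pp$.
For $\chi \in \calX$, the probability that $\chi(\tau_i) \ne 1$ is at most $1/\Lambda$, by Lemma~\ref{resolvent}.
So the probability that some $\chi \in \calX$ is nontrivial on $u$ of the $\tau_i$ is at most
	$$m\binom{Mu}{u}\Lambda^{-u} \le H^a(2^M/\Lambda)^u<1.$$
Fix a choice for which this does not happen.
Let $\Gamma$ act on functions by translation, and for a set $T$ of $u$ indices put $\partial_T=\prod_{i \in T}(\tau_i-1)$.
Then $\partial_T$ kills every $\chi \in \calX$.
Hence it kills $\sigma \mapsto (\sigma x)^j$ for all $j \le J$.

Let $v$ be a place of $L$ with $r_v>2u/\eta$.
Since $H$ is large, Lemma~\ref{cells} applies at $v$.
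For a set $U$ of the partition, put $g_U(\sigma)=1_U(\sigma x)$, and let $\phi$ be the polynomial attached to $U$.
Since $\partial_T$ kills $\sigma \mapsto \phi(\sigma x)$, we have
	$$|\partial_Tg_U(\sigma)|_v \le 2^uR_v^{-\eta}<2^{-u}.$$
But $\partial_Tg_U(\sigma)$ is an integer between $-2^u$ and $2^u$.
It must be zero.

We can now regard $g_U$ as a complex-valued function.
It is killed by every $\partial_T$, so each character in its Fourier expansion is nontrivial on fewer than $u$ of the $\tau_i$.
By Parseval's identity,
	$$\sum_{i=1}^{Mu}\ \sum_{\sigma \in \Gamma}|g_U(\tau_i\sigma)-g_U(\sigma)|^2 \le 4u\sum_{\sigma \in \Gamma}g_U(\sigma).$$
Summing over $U$, we find that $\sigma x$ and $\tau_i\sigma x$ lie in different sets of the partition for a proportion at most $2/M$ of the pairs $(i,\sigma)$.
For those pairs their distance is at most $4R_v \le R_v^2$, and for the others it is at most $R_v^{-\eta}$.

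Let $A_v$ be the mean of $\log|\sigma x-\tau_i\sigma x|_v$ over all pairs $(i,\sigma)$.
We have shown that
	$$A_v \le -\eta r_v+\frac2M(\eta+2)r_v \le -\frac{\eta r_v}{2} \qquad\text{if } r_v>2u/\eta.$$
At the other places $A_v \le r_v+2\epsilon_v$, and by~(\ref{badplaces}) the sum of $r_v$ over them is $O(H^{1/2}\log H)$.
The differences $\sigma x-\tau_i\sigma x$ are nonzero, so the product formula gives
	$$0=\sum_vA_v \le -\frac{\eta h}{2}+O(H^{1/2}\log H).$$
This is false for large $H$.
Thus $\deg S \le \Lambda C_1H$, and~(\ref{different}) completes the proof.
\end{proof}

\section{Vojta's inequality for configurations of points}
\label{generalities}

Let $\xx=(x_1,\ldots,x_k)$ be a tuple of distinct elements of a number field $L$.
Define
	$$\hgt(\xx)=-\frac1k\sum_{i=1}^k\sum_v\log\min_{j \ne i}|x_i-x_j|_v.$$
Let $\rad_L(\xx)$ be the sum of $\deg\Pp$ over the primes $\Pp$ of $L$ at which the differences $x_i-x_j$, $i \ne j$, do not all have the same valuation.

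\begin{conj}
\label{explicit}
There is an absolute constant $A$ such that, for every sufficiently large $k$, there are a proper closed subset $Z_k \subset \Aff^k$ and a constant $C_k$ with
	$$\hgt(\xx) \le A\bigl(\delta(L)+\rad_L(\xx)\bigr)+C_k$$
for all number fields $L$ and all $\xx \in L^k \setminus Z_k$ with distinct coordinates.
\end{conj}

For $k=3$ the same inequality is the uniform $abc$ conjecture, with $A$ in place of $1+\epsilon$.

\begin{prop}
\label{implication}
Conjecture~\ref{vojta} implies Conjecture~\ref{explicit}.
\end{prop}

\begin{proof}
Let $k \ge 8$ and $n=k+1$.
The tuple $(x_1,\ldots,x_k,\infty)$ defines a point of $Y=\overline{M}_{0,n}$.
Write the boundary as $\Delta=\sum_{2 \le j \le n/2}\Delta_j$, where $\Delta_j$ consists of the divisors that split off $j$ marked points.
Let $\Psi=\psi_1+\cdots+\psi_n$ be the sum of the cotangent classes.
We use the standard relations
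	$$K_Y \sim \Psi-2\Delta, \qquad \Psi \sim \sum_j\frac{j(n-j)}{n-1}\Delta_j$$
between $\Q$-divisors; see~\cite{KM}.
Since $n \ge 9$, each coefficient in the sum is at least $7/4$.
So $K_Y+\Delta/2-\Psi/7$ is equivalent to an effective $\Q$-divisor supported on $\Delta$.

By Kapranov~\cite{kapranov}, $\psi_i$ is the pullback of a hyperplane under a birational morphism $Y \rightarrow \PP^{k-2}$.
For $i \le k$ this morphism has coordinates $(x_j-x_i)^{-1}$, $j \ne i$.
Hence $\Psi$ is big, and $h_\Psi(\xx) \ge k\hgt(\xx)-O_k(1)$.

Adjoin square roots of the functions $(x_i-x_j)/(x_1-x_2)$ with $i<j$ and $(i,j) \ne (1,2)$.
These functions are independent modulo squares over $\Qbar$, so we obtain a geometrically irreducible \'etale cover of $M_{0,n}$.
Compactify it to a morphism $\pi:X \rightarrow Y$, with $X$ smooth and projective, such that the reduced preimage $\Delta'$ of $\Delta$ has normal crossings.

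Each component of $\Delta$ lies in the zero divisor of a cross-ratio $Y \rightarrow \PP^1$, and that zero divisor is a reduced sum of components of $\Delta$.
Cross-ratios are squares on $X$ up to sign, so $\pi^\ast\Delta \ge 2\Delta'$.
By the logarithmic ramification formula, $K_X+\Delta'-\pi^\ast(K_Y+\Delta)$ is equivalent to an effective divisor supported on $\Delta'$.
Adding these relations shows that $K_X-\pi^\ast\Psi/7$ is equivalent to an effective $\Q$-divisor supported on $\Delta'$.

The point $\xx$ lifts to $X$ over the field $L'$ generated over $L$ by the square roots.
Apply Conjecture~\ref{vojta} with $B=\pi^\ast\Psi$ and $\epsilon=1/14$.
For $\xx$ outside a proper closed subset, we obtain
	$$k\hgt(\xx) \le 14A_0(k-2)\,\delta(L')+O_k(1).$$
The degree of $L'/L$ is bounded in terms of $k$.
This extension ramifies only above $2$ and at primes counted in $\rad_L(\xx)$.
Thus $\delta(L') \le \delta(L)+\rad_L(\xx)+O_k(1)$, and we may take $A=14A_0$.
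\end{proof}

\section{Applying the height inequality}
\label{applying}

The next proposition makes no assumption on the Galois group.

\begin{prop}
\label{lower}
Assume Conjecture~\ref{explicit}.
For every $M$ there are $n$ and $H_0$, depending only on $d$, $D$ and $M$, with the following property.
If $H \ge H_0$ and $x$ is a preperiodic point whose orbit has at least $n$ elements, then $\delta(K(x)) \ge MH$.
\end{prop}

\begin{proof}
We choose $\ell$, then $n$, then $H_0$, each large in terms of $d$, $D$, $M$ and the earlier choices.
Let $t$ and $k$ be as in Section~\ref{julia}.
Put $L=K(x)$ and $P=\{x,f(x),\ldots,f^{n-1}(x)\}$.
Define $\lambda_v$ on $P^k$ as before, now at every place $v$ of $L$.
Then
	$$-r_v-2\epsilon_v \le \lambda_v \le tr_v,$$
and $\hgt(\xx) \ge \sum_v\lambda_v(\xx)$ when the coordinates of $\xx$ are distinct.

Lemma~\ref{depth} applies at $v$ unless $R_v$ is below a constant depending on $d$ and $\ell$, or~(\ref{regular}) fails.
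By~(\ref{badplaces}) and Lemma~\ref{energy}, the sum of $r_v$ over these exceptional places is at most
	$$O_\ell(1)+O\Bigl(\frac{2^\ell H\log n}{n}\Bigr) \le \frac h4.$$
So the mean of $\sum_v\lambda_v$ over $P^k$ is at least $3\ell h/16-h/4-2$.

Let $\Omega$ be the set of tuples in $P^k \setminus Z_k$ with distinct coordinates.
Its complement lies on a hypersurface depending only on $k$, and so has $O_k(n^{k-1})$ elements.
Since $\sum_v\lambda_v \le th$, the complement contributes at most $h/4$ to the mean.
Therefore
\begin{equation}
\label{meanheight}
	n^{-k}\sum_{\xx \in \Omega}\hgt(\xx) \ge \frac{\ell h}{8}.
\end{equation}

The bad primes contribute at most $dh$ to $\rad_L(\xx)$.
A good prime contributes only if it divides some $x_i-x_j$.
By Lemma~\ref{energy},
\begin{equation}
\label{meanradical}
	n^{-k}\sum_{\xx \in \Omega}\rad_L(\xx) \le dh+k^2\sum_v|W_v(P)| \le (d+1)h.
\end{equation}
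We may assume that $A$ and $C_k$ are positive.
Summing the inequality of Conjecture~\ref{explicit} over $\Omega$ and using~(\ref{meanheight}) and~(\ref{meanradical}), we get
	$$\frac{\ell h}{8} \le A\bigl(\delta(L)+(d+1)h\bigr)+C_k.$$
Since $A$ does not depend on $\ell$, the result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{uniform}]
Write $K_0$ for the given field.
Enlarging it, we may assume that it contains the $(d-1)$-th roots of unity.
A polynomial over $K_0$ can be normalized by a translation over $K_0$, followed by scaling by a $(d-1)$-th root of its leading coefficient.
This change of variable is defined over $K_0\ab$.
Let $f$ be the normalized polynomial, and let $K$ be the field generated over $K_0$ by its coefficients.
Since $K_0\ab \subseteq K\ab$, it suffices to bound the number of preperiodic points of $f$ in $K\ab$.

We have $[K:\Q] \le D=(d-1)[K_0:\Q]$.
The coefficients of $f$ have height at most $dh$.
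By Mahler's bound for the discriminant of a polynomial, and the subadditivity of $\delta$ in composita, $\delta(K) \le aH$ for some $a \ge 1$ depending only on $K_0$ and $d$.
By Theorem~\ref{periodbound}, we may increase $a$ so that every periodic point in $K\ab$ has degree at most $H^a$ over $K$.
Choose $M$ larger than the constant of Proposition~\ref{disc}.
Take $n$ and $H_0$ from Proposition~\ref{lower}, with $H_0 \ge d^n$.

Suppose that $H \ge H_0$, and that some preperiodic $x \in K\ab$ has at least $n$ points in its orbit.
Replacing $x$ by an iterate, we can keep this property and arrange that either $x$ is periodic or its orbit has exactly $n$ points.
In the second case $[K(x):K] \le d^n \le H$.
So in both cases Proposition~\ref{disc} gives $\delta(K(x))<MH$, contrary to Proposition~\ref{lower}.
Hence every preperiodic point in $K\ab$ is a root of $f^n-f^j$ for some $j<n$, and there are at most $nd^n$ of them.

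By Northcott's theorem, only finitely many $f$ have $H<H_0$, and each determines $K$.
Each has finitely many periodic points in $K\ab$ by Theorem~\ref{periodbound}.
This proves the theorem for periodic points, and so answers Question~\ref{mainquestion}.
For the remaining preperiodic points of these finitely many $f$, we use the theorem of Ferraguti and Pagano~\cite{FP} that a non-special polynomial over a number field $K$ has only finitely many preperiodic points in $K\ab$.
\end{proof}

\section{Stable cycles of quadratic polynomials}
\label{quadratic}

We end with what is known about Question~\ref{mainquestion} without any hypothesis.

\begin{cor}
There is an absolute constant $C$ with the following property.
Let $c=a/b \in \Q \setminus \{0,-2\}$ be in lowest terms, and put $B=\max(|a|,|b|,2)$.
If $z^2+c$ has a $\GalQ$-stable $N$-cycle, then $N \le C(\log B)^9$, and the cycle lies in $\Q(\zeta_n)$ for some $n \le B^C$.
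\end{cor}

\begin{proof}
Here $H \ll \log B$, so the first bound is Theorem~\ref{periodbound} with $D=1$.
Let $L$ be the field generated by the cycle, let $n$ be its conductor, and let $n_0$ be the product of the primes dividing $n$.
Each of these primes ramifies in $L$, so $\log n_0 \le 2\delta(L)$.
If $p^j$ exactly divides $n$, then $p^{j-1}$ divides twice the order of the inertia group at $p$.
Hence $n \le 2Nn_0$, and Theorem~\ref{discbound} gives the second bound.
\end{proof}

For comparison, the stable $5$-cycles found in~\cite{FPS} for $c=-16/9$ and $c=-64/9$ have conductors $41$ and $275$.
An unconditional answer to Question~\ref{mainquestion} would include a uniform bound on the rational periods of $z^2+c$, and that problem remains open.

\begin{thebibliography}{99}

\bibitem{AD} F.~Amoroso and R.~Dvornicich, A lower bound for the height in abelian extensions, {\em J. Number Theory} {\bf 80} (2000), 260--272.

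\bibitem{ACG} P.~Autissier, A.~Chambert-Loir and C.~Gasbarri, On the canonical degrees of curves in varieties of general type, {\em Geom. Funct. Anal.} {\bf 22} (2012), 1051--1061.

\bibitem{baker} M.~Baker, A lower bound for average values of dynamical Green's functions, {\em Math. Res. Lett.} {\bf 13} (2006), 245--257.

\bibitem{BR} M.~Baker and R.~Rumely, {\em Potential theory and dynamics on the Berkovich projective line}, Amer. Math. Soc., 2010.

\bibitem{benedetto} R.~Benedetto, Preperiodic points of polynomials over global fields, {\em J. Reine Angew. Math.} {\bf 608} (2007), 123--153.

\bibitem{DZ} R.~Dvornicich and U.~Zannier, Cyclotomic Diophantine problems (Hilbert irreducibility and invariant sets for polynomial maps), {\em Duke Math. J.} {\bf 139} (2007), 527--554.

\bibitem{FRL} C.~Favre and J.~Rivera-Letelier, \'Equidistribution quantitative des points de petite hauteur sur la droite projective, {\em Math. Ann.} {\bf 335} (2006), 311--361.

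\bibitem{FP} A.~Ferraguti and C.~Pagano, $K\ab$ has the Bogomolov property for canonical heights, arXiv:2609.24938.

\bibitem{FPS} E.~V.~Flynn, B.~Poonen and E.~F.~Schaefer, Cycles of quadratic polynomials and rational points on a genus-2 curve, {\em Duke Math. J.} {\bf 90} (1997), 435--463.

\bibitem{GS} A.~Granville and H.~M.~Stark, $ABC$ implies no ``Siegel zeros'' for $L$-functions of characters with negative discriminant, {\em Invent. Math.} {\bf 139} (2000), 509--523.

\bibitem{ingram} P.~Ingram, A finiteness result for post-critically finite polynomials, {\em Int. Math. Res. Not.} (2012), 524--543.

\bibitem{JSX} Z.~Ji, J.~Song and J.~Xie, Exceptional maps and abelian points in backward orbits, arXiv:2609.24701.

\bibitem{kapranov} M.~Kapranov, Veronese curves and Grothendieck--Knudsen moduli space $\overline{M}_{0,n}$, {\em J. Algebraic Geom.} {\bf 2} (1993), 239--262.

\bibitem{KM} S.~Keel and J.~McKernan, Contractible extremal rays on $\overline{M}_{0,n}$, in {\em Handbook of moduli}, Vol.~II, International Press, 2013, 115--130.

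\bibitem{levin} A.~Levin, The exceptional set in Vojta's conjecture for algebraic points of bounded degree, {\em Proc. Amer. Math. Soc.} {\bf 140} (2012), 2267--2277.

\bibitem{looper1} N.~Looper, Dynamical uniform boundedness and the $abc$-conjecture, {\em Invent. Math.} {\bf 225} (2021), 1--44.

\bibitem{looper2} N.~Looper, The uniform boundedness and dynamical Lang conjectures for polynomials, arXiv:2105.05240.

\bibitem{MS} A.~Medvedev and T.~Scanlon, Invariant varieties for polynomial dynamical systems, {\em Ann. of Math.} {\bf 179} (2014), 81--177.

\bibitem{morton} P.~Morton, Arithmetic properties of periodic points of quadratic maps, II, {\em Acta Arith.} {\bf 87} (1998), 89--102.

\bibitem{nguyen} K.~Nguyen, Some arithmetic dynamics of diagonally split polynomial maps, {\em Int. Math. Res. Not.} (2015), 1159--1199.

\bibitem{NS} N.~Nisan and M.~Szegedy, On the degree of Boolean functions as real polynomials, {\em Comput. Complexity} {\bf 4} (1994), 301--313.

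\bibitem{serre} J.-P.~Serre, {\em Local fields}, Springer, 1979.

\bibitem{stoll} M.~Stoll, Rational 6-cycles under iteration of quadratic polynomials, {\em LMS J. Comput. Math.} {\bf 11} (2008), 367--380.

\bibitem{vojta} P.~Vojta, {\em Diophantine approximations and value distribution theory}, Lecture Notes in Math. {\bf 1239}, Springer, 1987.

\bibitem{zhang} R.~Zhang, Dynamical uniform boundedness for unicritical polynomials, arXiv:2609.13431.

\end{thebibliography}

\end{document}
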